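\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ba}{\boldsymbol{a}}

\begin{document}

\title[Quantization rules for zeros of orthogonal polynomials]
{Uniform quantization rules for the zeros of (basic) hypergeometric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33D45; Secondary 26C10, 33C45, 39A21}
\keywords{Askey-Wilson polynomials, zeros of orthogonal polynomials, Pr\"ufer angle, quantization rule}

\begin{abstract}
We locate every zero of the Askey-Wilson, Wilson and continuous Hahn polynomials by means of an elementary phase function, with an error in the index that is bounded independently of the degree and of all parameters. For $0<q<1$ and in the two hypergeometric limits, an explicit correction lowers the error for the $j$th of the $n$ zeros to $9/\min(j,n+1-j)$.
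\end{abstract}

\maketitle

\section{Introduction}
For Jacobi polynomials with parameters in $[-\frac12,\frac12]$, the inequalities of Bruns and Buell confine each zero to an interval no longer than about the mean spacing \cite[Ch.~VI]{S}. This paper provides estimates of that quality at the top of the ($q$-)Askey scheme.

Let $-1<q<1$. We call $\ba=(a_1,\ldots,a_4)$ \emph{admissible} if $|a_r|<1$ and the non-real $a_r$ come in conjugate pairs. The monic Askey-Wilson polynomials $p_n(X;\ba;q)$ in $X=2\cos\xi$ are then orthogonal on $0<\xi<\pi$ with weight \cite{AW}, \cite[Ch.~14.1]{KLS}
\[
\Delta(\xi;\ba;q)=\bigl|(\e^{2i\xi};q)_\infty/(a_1\e^{i\xi},\ldots,a_4\e^{i\xi};q)_\infty\bigr|^2 .
\]
We number the zeros of $p_n$ as $0<\xi_1<\cdots<\xi_n<\pi$. From a convex system of Bethe Ansatz equations, van Diejen and Emsiz \cite{DE} obtained
\begin{equation}\label{old}
\frac{\pi j}{k_+}\le\xi_j\le\frac{\pi j}{k_-},\qquad
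k_\pm=(n-1)\Bigl(\frac{1+|q|}{1-|q|}\Bigr)^{\pm1}+\frac12\sum_{r}\Bigl(\frac{1+|a_r|}{1-|a_r|}\Bigr)^{\pm1}.
\end{equation}
They also found similar bounds for the gaps, and lower bounds for the Wilson and symmetric continuous Hahn families. The best general bounds known to us are those of van Diejen, Soledispa and Vidal \cite{DSV}, who combined Eq.~\eqref{old} with its mirror image under $\xi\to\pi-\xi$ and gave an iteration converging to the zeros for small parameters. For $q\ne0$, the resulting interval around a central zero does not shrink as $n\to\infty$. Inner bounds for the two extreme zeros appear in \cite{KJ}. Large-degree asymptotics at fixed parameters can be found in \cite{IW,G,CLL}.

To state our estimate, let $e_1,\ldots,e_4$ be the elementary symmetric polynomials in $\ba$ and let $0<q<1$. For real $\kappa\ge0$ and $y=q^\kappa$, put
\begin{equation}\label{data}
\begin{gathered}
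E_\kappa=\frac{(1-y)(1-e_4y)}{y},\quad \rho_\kappa=\frac{1-e_4y^2}{y},\quad
\Pi_\kappa=\frac{E_\kappa}{y^3}\prod_{r<r'}(1-a_ra_{r'}y),\\
\ell_\kappa=\tfrac12(e_1+e_3)E_\kappa+\tfrac12(1-e_4)(e_1-e_3),\qquad
L_\kappa=\rho_\kappa^2\cos\xi-\ell_\kappa .
\end{gathered}
\end{equation}
With $v(\xi)=2\xi+\sum_r\Arg(1-a_r\e^{-i\xi})$ and $\theta_\kappa(\xi)=\arccos(L_\kappa/\sqrt{\Pi_\kappa})$ for $\kappa>0$, the phase
\begin{equation}\label{Theta}
\boxed{\Theta_n(\xi)=\Theta_n(\xi;\ba;q)=v(\xi)+\sum_{1\le k<n}\theta_k(\xi)}
\end{equation}
increases strictly from $0$ to $(n+1)\pi$ on $[0,\pi]$. We prove that
\begin{equation}\label{main}
\boxed{(j-2)\pi<\Theta_n(\xi_j)<(j+2)\pi}\qquad(j=1,\ldots,n)
\end{equation}
for all admissible $\ba$ and all $0<q<1$. The interval thus assigned to $\xi_j$ never holds more than seven zeros. For an explicit corrected phase $\Phi_n$ we show moreover that
\begin{equation}\label{main2}
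|\Phi_n(\xi_j)-j\pi|\le\frac{28}{\min(j,n+1-j)},
\end{equation}
and that this order of decay is exact. In contrast to Eq.~\eqref{old}, these estimates lose nothing as $q\to1$. They yield two-sided bounds for all Wilson polynomials with parameters of positive real part, and for the continuous Hahn polynomials without any symmetry assumption. For $-1<q<0$ and real $\ba$ we obtain an analog of Eq.~\eqref{main} with $8$ in place of $2$, so the whole cube $-1<a_1,\ldots,a_4,q<1$ of the main theorem in \cite{DE} is covered. We do not claim that the numerical constants are optimal. For $q<0$ we prove neither an analog of Eq.~\eqref{main2} nor a uniform bound for non-real $\ba$.

Sums of arccosines as in Eq.~\eqref{Theta} are familiar from the WKB theory of recurrences and from limiting zero distributions \cite{G,KV}, and uniform phase enclosures for Bessel functions were obtained in \cite{FLPS}. What has to be supplied here is control of the error through the turning point and through all parameter degenerations at once. We get it from an exact description of the polynomials by rotations interleaved with monotone rescalings.

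Section~\ref{sec2} derives this description, and Section~\ref{sec3} bounds the phase accumulated by the rescalings. The Askey-Wilson zeros are treated in Section~\ref{sec4}, and the hypergeometric limits in Section~\ref{sec5}.

\begin{note}
We set $\arccos x=0$ for $x\ge1$ and $\arccos x=\pi$ for $x\le-1$, and $\Arg$ is the principal argument. We assume $n\ge2$; for $n=1$ one has $\Theta_1(\xi_1)=\pi$ by Eq.~\eqref{shift} below. The subscript $\kappa$ is often dropped.
\end{note}

\section{A first-order system for the Askey-Wilson polynomials}\label{sec2}
In Sections~\ref{sec2} and~\ref{sec3}, $\ba$ is admissible, $0<q<1$ and $0<\xi<\pi$. We abbreviate
\[
z=\e^{i\xi},\quad x=\cos\xi,\quad s=\sin\xi,\quad t=q^{1/2},\quad\gamma=\log(1/q).
\]

\subsection{The coefficients}
The function $v$ increases from $0$ to $2\pi$, because its derivative is $\frac12\sum_r(1-|a_r|^2)/|1-a_r/z|^2$. Put
\begin{gather*}
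B=z^{-2}\prod_r(1-a_rz)=|B|\e^{-iv},\qquad m=|B|/s^2,\\
E_+=m\cos^2(v/2),\qquad E_-=-m\sin^2(v/2),\qquad u_\kappa=E_\kappa-E_+ ,
\end{gather*}
so that $E-E_-=u+m$. With $\Lambda=(1-e_4)x-\frac12(e_1-e_3)$ we have
\begin{equation}\label{ReIm}
\Re B=(1+e_4)(2x^2-1)-(e_1+e_3)x+e_2,\qquad \Im B=-2s\Lambda .
\end{equation}
In terms of $Y=y^{-1}+e_4y=E+1+e_4$,
\[
\rho^2=Y^2-4e_4=E^2+2(1+e_4)E+(1-e_4)^2,\quad 2\ell=(e_1+e_3)Y-2(e_3+e_1e_4).
\]
In particular, $L$ is a polynomial in $u$ of degree at most two.

\begin{proposition}[Structure of the coefficients]\label{coef}
(i) $\Pi-L^2=\rho^2s^2u(u+m)$.

(ii) $m\le2(E_++1+e_4)$.

(iii) $\Pi=\prod_{l=0}^3(u+\mu_l)$ with $\mu_l$ independent of $\kappa$ and $\Re\mu_l\ge\mu_0=E_+$. Here $\mu_1$ is real, while $\mu_2,\mu_3$ are real or conjugate and have real parts at least $m/2$.
\end{proposition}

\begin{proof}
Since $(1-a_1a_2y)(1-a_3a_4y)/y=Y-a_1a_2-a_3a_4$, the quotient $\Pi/E$ is the resolvent cubic
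\[
\Pi/E=\rho^2(Y-e_2)+e_1e_3Y-e_3^2-e_4e_1^2 .
\]
By Eq.~\eqref{ReIm},
\[
s^2u(u+m)=s^2E^2-E\Re B-\Lambda^2=E(Y-e_2)-\tfrac14(e_1-e_3)^2+2\ell x-\rho^2x^2 .
\]
Part (i) now follows from $\ell^2-\frac14\rho^2(e_1-e_3)^2=E(e_1e_3Y-e_3^2-e_4e_1^2)$.

Part (ii) says that $\Re B+2(1+e_4)s^2\ge0$. This expression is affine in $x$ and equals $\prod_r(1\mp a_r)>0$ at $x=\pm1$.

For (iii), order the parameters so that $\{a_1,a_2\}$ and $\{a_3,a_4\}$ are closed under conjugation, and decreasingly if all are real. Then $\mu_l=E_++\lambda_l$, where
\begin{gather*}
\lambda_1=(1-a_1a_2)(1-a_3a_4),\qquad\lambda_2=(1-a_1a_3)(1-a_2a_4),\\
\lambda_3=(1-a_1a_4)(1-a_2a_3).
\end{gather*}
These numbers are positive unless exactly one pair, say $a_2=\bar a_1$, is non-real. In that case $\lambda_1>0$, $\lambda_3=\bar\lambda_2$ and
$\Re\lambda_2\ge\min_\pm(1\pm|a_1|a_3)(1\pm|a_1|a_4)>0$.

Next let $G_{rr'}=(1-a_r/z)(1-a_{r'}z)$. Multiplying
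\[
z(1-a_1/z)(1-a_3/z)-z^{-1}(1-a_1z)(1-a_3z)=2is(1-a_1a_3)
\]
by the same identity for $a_2,a_4$, and using $2s^2E_+=|B|+\Re B$, we get
\[
4s^2(\mu_2-m/2)=G_{12}G_{34}+G_{21}G_{43}.
\]
The formula for $\mu_3$ has the indices $3,4$ interchanged. For a non-real pair $G_{rr'}>0$. For a real pair its argument is $\Arg(1-a_r/z)-\Arg(1-a_{r'}/z)$, and $\Arg(1-a/z)$ increases by $\pi/2$ as $a$ runs through $(-1,1)$. By our ordering, each of the products on the right therefore has its argument in $(-\pi/2,\pi/2)$.
\end{proof}

As $\mathrm dE/\mathrm d\kappa=\gamma\rho>0$, there is a unique \emph{turning point} $\kappa_+\ge0$ with $E_{\kappa_+}=E_+$. By (i), the sets
\[
I_\kappa=\{\xi\mid0<\theta_\kappa(\xi)<\pi\}=\{\xi\mid\kappa>\kappa_+\}
\]
are open intervals that grow with $\kappa$. We write $k_1=\lfloor\kappa_+\rfloor+1$.

\subsection{The ladder relation}
Let $P_k(X)=p_k(X;t\ba;q)$ and $X_*=z/t+t/z$. We use three standard facts. The first is the recurrence $P_{k+1}=(X-b_k)P_k-c_kP_{k-1}$ \cite[Sec.~1]{AW}, where $P_{-1}=0$ and, in our notation,
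\[
b_k=\frac{(e_1+e_3)Y_{k+1/2}-(t+t^{-1})(e_3+e_1e_4)}{\rho_k\rho_{k+1}},\qquad
c_k=\frac{\Pi_k}{\rho_{k-1/2}\,\rho_k^2\,\rho_{k+1/2}} .
\]
The second is the backward shift relation \cite[Ch.~14.1]{KLS}
\begin{equation}\label{shift}
\Im\bigl(\bar BP_{n-1}(X_*)\bigr)=s\,t^{1-n}(1-e_4q^{n-1})\,p_n(2x;\ba;q).
\end{equation}
The third is the asymptotic formula off the orthogonality interval \cite{IW}, \cite[Sec.~7.5]{GR}: uniformly for $|z|=1$,
\begin{equation}\label{szego}
\lim_{k\to\infty}(t/z)^kP_k(X_*)=(qa_1/z,\ldots,qa_4/z;q)_\infty/(q/z^2;q)_\infty .
\end{equation}

Set $V_k=\e^{iv/2}P_k(X_*)$ and define real-linear maps of $\mathbb C$ by
\[
N_kV=-u_k\Im V+i(u_k+m)\Re V,\qquad M_k^\pm=L_k\pm\rho_ksN_k .
\]
The following identity is a variant of the structure relation of the Askey-Wilson polynomials, cf.~\cite{K}.

\begin{proposition}[Ladder relation]\label{ladder}
For $k\ge1$ one has $\rho_k\rho_{k-1/2}V_k=M_k^+V_{k-1}$.
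\end{proposition}

\begin{proof}
Directly from Eq.~\eqref{data},
\begin{gather*}
E_{k+1}-E_k=(t^{-1}-t)\rho_{k+1/2},\qquad\rho_{k+1}+\rho_k=(t^{-1}+t)\rho_{k+1/2},\\
Y_k\rho_{k+1}+Y_{k+1}\rho_k=2Y_{k+1/2}\,\rho_{k+1/2}.
\end{gather*}
Hence $\ell_k/\rho_k+\ell_{k+1}/\rho_{k+1}=\rho_{k+1/2}b_k$. Since $N_{k+1}-N_k$ is multiplication by $i(E_{k+1}-E_k)$, it follows that
\begin{equation}\label{compat}
M^+_{k+1}/\rho_{k+1}+M^-_k/\rho_k=\rho_{k+1/2}(X_*-b_k).
\end{equation}
We have $sN_0V_0=\frac12sm\sin(v)V_0=\Lambda V_0$ and $L_0=\rho_0\Lambda$, so $M_0^-V_0=0$. For $k\ge1$, Proposition~\ref{coef}(i) gives $M_k^-M_k^+=\Pi_k$, so the assertion for $k$ implies $M_k^-V_k=\rho_k\rho_{k+1/2}c_kV_{k-1}$. In both cases, applying Eq.~\eqref{compat} to $V_k$ and using the recurrence yields the assertion for $k+1$.
\end{proof}

\subsection{An exact quantization rule}
Because $\Im X_*>0$, the recurrence shows inductively that $\Im(V_k/V_{k-1})>0$. Define arguments $\chi_k$ of $V_k$ by $\chi_0=v/2$ and $0<\chi_k-\chi_{k-1}<\pi$.

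For $\omega>0$, let $T_\omega$ be the increasing bijection of $\mathbb R$ that fixes $\frac\pi2\mathbb Z$ pointwise and satisfies $\tan T_\omega(\chi)=\omega\tan\chi$. It is odd and commutes with translation by $\pi$. Put $S_k=\theta_1+\cdots+\theta_k$ and, for real $\kappa>\kappa_+$,
\begin{equation}\label{angles}
\omega_\kappa=\sqrt{\frac{u_\kappa}{u_\kappa+m}},\quad
\alpha_\kappa=T_{\omega_\kappa}(v/2),\quad
\psi_\kappa=T_{\omega_\kappa}(\chi_{\lfloor\kappa\rfloor}),\quad
\delta_\kappa=\psi_\kappa-S_{\lfloor\kappa\rfloor}.
\end{equation}
Thus $\psi$ is a modified Pr\"ufer angle. We call $\delta$ the \emph{phase defect}. Note that
\begin{equation}\label{sinalpha}
\sin\alpha=\sin(v/2)\sqrt{u/E}.
\end{equation}
The \emph{reflection} $(\xi,\ba)\to(\pi-\xi,-\ba)$ preserves $m$, $u$ and $\omega$. It sends $v,\theta,\chi_k,\alpha,\delta$ to $2\pi-v$, $\pi-\theta$, $(k+1)\pi-\chi_k$, $\pi-\alpha$, $\pi-\delta$, and it sends the index $j$ of a zero to $n+1-j$.

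\begin{proposition}[Exact quantization rule]\label{exact}
(i) If $v\le\pi$, then $\theta_\kappa=0$ for $0<\kappa\le\kappa_+$, and $\chi_k<\pi/2$ for $1\le k\le\kappa_+$.

(ii) The defect $\delta$ is continuous on $(\kappa_+,\infty)$. Equivalently, $\delta_k=T_{\omega_k}(\chi_{k-1})-S_{k-1}$ for integers $k\ge k_1$.

(iii) All zeros $\xi_j$ of $p_n$ lie in $I_{n-1}$. For $\xi\in I_n$, the numbers $\xi-\xi_j$ and $S_{n-1}+\alpha_n+\delta_n-j\pi$ have the same sign, and they vanish together.
\end{proposition}

\begin{proof}
(i) We may assume $\kappa_+>0$, so $v<\pi$ and $L_0=\rho_0\Lambda>0$. On $(0,\kappa_+]$ we have $L^2\ge\Pi>0$, whence $L\ge\sqrt\Pi$ and $\theta=0$. The numbers $\varpi_k=\sqrt{-u_k/(u_k+m)}$ decrease strictly from $\varpi_0=\cot(v/2)$. The map $M_k^+$ multiplies $\Re V-\varpi_k\Im V$ by $L_k-\sqrt{L_k^2-\Pi_k}>0$, and it sends the open first quadrant into the upper half-plane. By induction, $\Im V_k>0$ and $\Re V_k>\varpi_k\Im V_k$ for $1\le k\le\kappa_+$. Since the increments of $\chi_k$ lie in $(0,\pi)$, we get $\chi_k<\pi/2$.

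(ii) In the coordinate $\Re V+i\omega_k\Im V$, the map $N_k$ is multiplication by $i\sqrt{u_k(u_k+m)}$. So $M_k^+$ is multiplication by $\sqrt{\Pi_k}\,\e^{i\theta_k}$. Hence $T_{\omega_k}(\chi_k)-T_{\omega_k}(\chi_{k-1})\equiv\theta_k$ modulo $2\pi$, and both sides lie in $(0,\pi)$.

(iii) By Eq.~\eqref{shift}, $p_n$ vanishes precisely when $\chi_{n-1}+v/2\in\pi\mathbb Z$. This function of $\xi$ is continuous. It tends to $0$ and $(n+1)\pi$ at the endpoints, where $X_*=\pm(t+t^{-1})$ lies beyond all zeros of the $P_k$. As $p_n$ has only $n$ zeros, each level $j\pi$ with $1\le j\le n$ is attained exactly once, namely at $\xi_j$. So $\xi-\xi_j$ has the sign of $\chi_{n-1}-(j\pi-v/2)$, and applying $T_{\omega_n}$ to both terms gives the second claim. If $\xi\notin I_{n-1}$ and $v\le\pi$, then $0<\chi_{n-1}+v/2<\pi$ by (i), so $\xi$ is not a zero. The case $v>\pi$ follows by reflection.
\end{proof}

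\section{Bounds for the phase defect}\label{sec3}
We now fix $\xi$ and let a prime denote differentiation in $\kappa>\kappa_+$. Between consecutive integers,
\begin{equation}\label{ode}
\delta'=\psi'=\varepsilon\sin2\psi,\qquad\varepsilon=\frac{\omega'}{2\omega}=\frac{\gamma\rho m}{4u(u+m)} .
\end{equation}
The integral of $\varepsilon$ over $[k_1,\infty)$ is not bounded uniformly in the parameters, so the oscillation of $\sin2\psi$ has to be used. The relevant quantity is
\begin{equation}\label{h}
h_\kappa=\frac{\varepsilon}{\sin\theta}=\frac{\gamma m\sqrt\Pi}{4s\,(u(u+m))^{3/2}}=\frac{\gamma\rho^3|B|}{4\Pi\sin^3\theta},
\end{equation}
which tends to $0$ as $\kappa\to\infty$.

\subsection{Monotonicity}
\begin{proposition}[Variation of the coefficients]\label{mono}
The following hold for $\kappa>\kappa_+$.

(i) $\omega$ is increasing and concave, and $\varepsilon\le1/(2(\kappa-\kappa_+))$.

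(ii) $2\varepsilon h\le-h'$. Thus $h$ is decreasing and $h\omega$ is nonincreasing.

(iii) $h|\theta'|\le-Ch'$ with $C=\sqrt8-1$.

(iv) If $\theta_\kappa=\pi/2$, then $u_\kappa\ge E_\kappa/8$ and $\kappa h_\kappa<5.7$.

(v) $\sum_{k_1<k\le\kappa}\sin\theta_k\le1/(2h_\kappa)$.
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{coef}(ii), the quotient
\[
\frac{\rho^2}{u(u+m)}=\frac{u+2(E_++1+e_4)}{u+m}+\frac{\rho_{\kappa_+}^2}{u(u+m)}
\]
decreases, and hence so does $\omega'=\frac12\gamma m\rho\,u^{-1/2}(u+m)^{-3/2}$. As $\omega\to0$ at $\kappa_+$, concavity gives $\omega'\le\omega/(\kappa-\kappa_+)$.

(ii) Put $w=\omega^2$ and $r_l=u/(u+\mu_l)$. Proposition~\ref{coef}(iii) gives $0<r_0,r_1\le1$ and $|r_2|,|r_3|\le2w/(1+w)$. Therefore
\begin{equation}\label{J}
J:=-2\frac{\mathrm d\log h}{\mathrm d\log u}=3+3w-\sum_lr_l\ge(1-r_0)+(1-r_1)+\frac{1+3w^2}{1+w}.
\end{equation}
The last fraction is at least $1-w=2\,\mathrm d\log\omega/\mathrm d\log u$, which proves (ii). Its minimum over $w\ge0$ is $4\sqrt3-6>0.928$.

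(iii) By continuity in $\xi$ we may assume $E_+>0$. Put $u=\tau^2$. We need the inequality of Bernstein-Szeg\H o type
\begin{equation}\label{bern}
\Bigl|\frac{\mathrm d\theta}{\mathrm d\tau}\Bigr|\le\sum_l\frac{\sqrt{\mu_l}}{\tau^2+\mu_l},
\end{equation}
which follows from the classical zero-counting argument of M.~Riesz. Write $\prod_l(\tau+i\sqrt{\mu_l})=\sqrt\Pi\,\e^{-i\varphi}$ for real $\tau$, with $\Re\sqrt{\mu_l}>0$. Then $\varphi$ increases by $4\pi$ along $\mathbb R$, and $\mathrm d\varphi/\mathrm d\tau$ is the right side of Eq.~\eqref{bern}. Let $f=\lambda L/\sqrt\Pi$ with $0<\lambda<1$, so that $|f|\le\lambda$. For any constant $\varphi_0$, the difference $\cos(\varphi+\varphi_0)-f$ is a polynomial in $\tau$ of degree at most four divided by $\sqrt\Pi$. It thus has at most four zeros on the circle $\mathbb R\cup\{\infty\}$, counted with multiplicity. It changes sign on each of the four arcs along which the cosine runs between $\pm1$. So each arc holds one simple zero, at which the difference is monotone in the same direction as the cosine. Given $\tau$, choose $\varphi_0$ so that the cosine equals $f$ at $\tau$ and its slope there has the sign of $\mathrm df/\mathrm d\tau$. We obtain $|\mathrm df/\mathrm d\tau|\le\sqrt{1-f^2}\,\mathrm d\varphi/\mathrm d\tau$, and $\lambda\to1$ gives Eq.~\eqref{bern}.

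Now $|r_l(1-r_l)|=u|\mu_l|/|u+\mu_l|^2\le\frac12$, and for $l=0,1$ also $\sqrt{r_l(1-r_l)}\le\sqrt{1-r_l}\le C(1-r_l)+\frac1{4C}$. Since $\frac1{2C}+\sqrt2<1.69<0.928\,C$, Eqs.~\eqref{bern} and~\eqref{J} yield
\[
2\Bigl|\frac{\mathrm d\theta}{\mathrm d\log u}\Bigr|\le\sum_l|r_l(1-r_l)|^{1/2}\le C(2-r_0-r_1)+\frac1{2C}+\sqrt2\le CJ .
\]

(iv) If $E_+=0$ then $u=E$. Otherwise $\theta\in\{0,\pi\}$ at $\tau=0$, and $|\mathrm d\theta/\mathrm d\tau|\le4/\sqrt{E_+}$ by Eq.~\eqref{bern}. So $\theta=\pi/2$ forces $u\ge(\pi/8)^2E_+\ge E_+/7$, that is, $u\ge E/8$. At such a point Eq.~\eqref{h} gives the two bounds
\[
h\le\frac{2\gamma\rho}{E}\le2\gamma\frac{1+y}{1-y},\qquad
h\le\frac{4\gamma\rho^3}{E^4}\le4\gamma y\frac{(1+y^2)^3}{(1-y)^8},
\]
where the second uses $|B|\le16$ and $\Pi\ge E^4$. Since $\kappa\gamma=\log(1/y)$, the first shows $\kappa h\le\frac{22}9\log10<5.7$ for $y\ge\frac1{10}$, and the second shows $\kappa h<3$ for $y\le\frac1{10}$.

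(v) By (i) and (ii), $\sin\theta_k=\omega'_k/(2h_k\omega_k)\le(\omega_k-\omega_{k-1})/(2h_\kappa\omega_\kappa)$ for $k_1<k\le\kappa$. Now sum over $k$.
\end{proof}

\subsection{Beyond the turning point}
The next estimate is a nonlinear version of the summation by parts in the Kusmin-Landau inequality for exponential sums.

\begin{proposition}[Local bound]\label{local}
For $\kappa_+<\kappa\le\tilde\kappa$ one has $|\delta_{\tilde\kappa}-\delta_\kappa|\le2h_\kappa$. In particular, $\delta_\infty=\lim_{\kappa\to\infty}\delta_\kappa$ exists.
\end{proposition}

\begin{proof}
With the sawtooth function $f=2(\kappa-\lfloor\kappa\rfloor)-1$, let
\[
\zeta=(\cos\theta+if\sin\theta)\e^{2i\psi},\quad
\hat\zeta=(-\sin\theta+if\cos\theta)\e^{2i\psi},\quad
F=\delta+\tfrac12h\Re\zeta .
\]
At an integer $k$, $f$ jumps from $1$ to $-1$ while $\psi$ jumps by $\theta_k$. So $\zeta$ and $F$ are continuous. Between integers, the term of $F'$ coming from $f'=2$ is $-h\sin\theta\sin2\psi=-\delta'$. This leaves
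\[
F'=\tfrac12h'\Re\zeta+\tfrac12h\theta'\Re\hat\zeta-\varepsilon h\sin(2\psi)\Im\zeta .
\]
We have $|\zeta|\le1$ and $(\Re\zeta)^2+(\Re\hat\zeta)^2=\cos^22\psi+f^2\sin^22\psi\le1$. By Proposition~\ref{mono}(ii),(iii) and the Cauchy-Schwarz inequality,
\[
|F'|\le-\tfrac12h'\Bigl(|\Re\zeta|+\sqrt8\sqrt{1-(\Re\zeta)^2}\Bigr)\le-\tfrac32h' .
\]
Hence $|\delta_{\tilde\kappa}-\delta_\kappa|\le\frac12(h_\kappa+h_{\tilde\kappa})+\frac32(h_\kappa-h_{\tilde\kappa})\le2h_\kappa$.
\end{proof}

\subsection{Through the turning point}
\begin{proposition}[Global bounds]\label{global}
For all $\kappa,\tilde\kappa\ge k_1$,
\[
|\delta_{\tilde\kappa}-\delta_\kappa|\le\tfrac{3\pi}4+\sqrt2<4
\qquad\text{and}\qquad
|\delta_\kappa+\alpha_\kappa-v|\le\tfrac{7\pi}4+\tfrac1{\sqrt2}<2\pi .
\]
\end{proposition}

\begin{proof}
Let $\kappa_*$ be the least $\kappa\ge k_1$ with $h_\kappa\le1/\sqrt2$. By Proposition~\ref{local}, any two values of $\delta$ on $[\kappa_*,\infty)$ differ by at most $\sqrt2$. Proposition~\ref{mono}(v) and the superadditivity of $\arcsin$ give
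\begin{equation}\label{kicks}
\sum_{k_1<k\le\kappa_*}\min(\theta_k,\pi-\theta_k)\le\pi/4,
\end{equation}
because $h_{\kappa_*}=1/\sqrt2$ whenever the sum is nonempty. By Eq.~\eqref{ode}, the distance from $\psi$ to $\frac\pi2+\pi\mathbb Z$ decreases at the rate $|\delta'|$ between integers. It is at most $\pi/2$ at $k_1$, and it grows by at most $\min(\theta_k,\pi-\theta_k)$ at an integer $k$. So $\int_{k_1}^{\kappa_*}|\delta'|\le3\pi/4$, and the first bound follows.

For the second bound we may assume $v\le\pi$, by reflection. Then $\alpha$ is nondecreasing with $0<\alpha\le v/2$, and Proposition~\ref{exact}(i),(ii) shows that
\[
\alpha_{k_1}\le\delta_{k_1}\le\pi/2,\qquad S_{k_1}=\theta_{k_1}.
\]
Thus $\delta+\alpha-v\le\frac{5\pi}4+\sqrt2$. For the estimate from below there are two cases.

Suppose $\theta_{k_1}>\pi/2$. Then $u\ge E/8$ at $k_1$. Indeed, this is clear if $E_+=0$; otherwise $\theta$ passes through $\pi/2$ on $(\kappa_+,k_1)$, and we use Proposition~\ref{mono}(iv) and the monotonicity of $u/E$. By Eq.~\eqref{sinalpha}, $\alpha_{k_1}\ge\sin(v/2)/\sqrt8$. So the first bound gives
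\[
\delta+\alpha-v\ge\tfrac1{\sqrt2}\sin(v/2)-v-\tfrac{3\pi}4-\sqrt2\ge-\tfrac{7\pi}4-\tfrac1{\sqrt2}.
\]

Suppose $\theta_{k_1}\le\pi/2$. For $k_1+1\le\kappa\le\kappa_*$ we have $\varepsilon\le\frac12<h$, so $\theta$ stays on one side of $\pi/2$. By Eq.~\eqref{kicks}, the sums $S_k$ with $k_1\le k\le\kappa_*$ are therefore congruent modulo $\pi$ to a monotone sequence $\tilde S_k$ in $[-\frac\pi4,\frac{3\pi}4]$ that starts in $[0,\frac\pi2]$. On $(k,k+1)$, Eq.~\eqref{ode} reads $\delta'=\varepsilon\sin(2\delta+2\tilde S_k)$. As long as $\tilde S_k\in[0,\frac\pi2]$, the right side is nonnegative at $\delta=0$, so $\delta\ge0$ persists. After $\tilde S_k$ has left this interval, the right side is nonnegative at $\delta=-\pi/2$. Hence $\delta\ge-\pi/2$ on $[k_1,\kappa_*]$. For all $\kappa\ge k_1$ we conclude that $\delta+\alpha-v\ge-\frac{3\pi}2-\sqrt2>-\frac{7\pi}4-\frac1{\sqrt2}$.
\end{proof}

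\section{Estimates for the Askey-Wilson zeros}\label{sec4}

\subsection{Positive $q$}
\begin{theorem}[Zeros of the Askey-Wilson polynomials]\label{AW}
For admissible $\ba$ and $0<q<1$, the zeros of $p_n(2\cos\xi;\ba;q)$ lie in $I_{n-1}$ and satisfy
\[
|\Theta_n(\xi_j)-j\pi|\le\tfrac{7\pi}4+\tfrac1{\sqrt2}<2\pi\qquad(j=1,\ldots,n).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{exact}(iii), at $\xi=\xi_j$ we have $n>k_1$ and $j\pi-\Theta_n=\delta_n+\alpha_n-v$. Now apply Proposition~\ref{global}.
\end{proof}

For $\xi\in I_n$, with $\alpha_n$ taken from Eq.~\eqref{angles}, define the corrected phase
\begin{equation}\label{Phi}
\boxed{\Phi_n=\Theta_n+\alpha_n-\frac v2+\sum_{k\ge1}(g_k-\theta_k)}
\end{equation}
where
\[
g_k(\xi)=\xi+\sum_r\Arg(1-a_rq^k\e^{-i\xi})-\Arg(1-q^k\e^{-2i\xi}).
\]
The series converges geometrically. The terms $\theta_k$ with $k<n$ cancel, so $\Phi_n$ is smooth on $I_n$.

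\begin{theorem}[Corrected quantization rule]\label{fine}
Let $\ba$ be admissible, $0<q<1$, and $j_*=\min(j,n+1-j)$. With $h_n$ given by Eq.~\eqref{h},
\begin{equation}\label{fine:eq}
|\Phi_n(\xi_j)-j\pi|\le\min\bigl(2h_n(\xi_j),\,28/j_*\bigr)\qquad(j=1,\ldots,n).
\end{equation}
Moreover, a point $\xi\in I_n$ satisfies $\xi<\xi_j$ if $\Phi_n(\xi)+2h_n(\xi)<j\pi$, and $\xi>\xi_j$ if $\Phi_n(\xi)-2h_n(\xi)>j\pi$.
\end{theorem}

\begin{proof}
The function $\chi_k-v/2-k\xi$ is the continuous argument of $(t/z)^kP_k(X_*)$ that vanishes at $\xi=0$. By Eq.~\eqref{szego} it converges to $\sum_{l\ge1}(g_l-\xi)$. Since $\omega_k\to1$, we get $\delta_\infty=v/2+\sum_{k\ge1}(g_k-\theta_k)$, that is,
\begin{equation}\label{Phi2}
\Phi_n=S_{n-1}+\alpha_n+\delta_\infty .
\end{equation}
All assertions involving $h_n$ now follow from Propositions~\ref{exact}(iii) and~\ref{local}. Proposition~\ref{global} gives $|\Phi_n(\xi_j)-j\pi|<4$, which settles Eq.~\eqref{fine:eq} for $j_*\le7$.

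Let $j_*\ge8$ and $\xi=\xi_j$. By reflection we may assume $\theta_n\le\pi/2$. Let $\kappa_c$ be the last point of $(0,n]$ at which $\theta=\pi/2$, and put $\kappa_c=0$ if there is none. Proposition~\ref{mono}(ii),(iv) gives $\kappa_c<5.7/h_n$. For $\kappa_c<k\le n$ we have $\theta_k\le\frac\pi2\sin\theta_k$, and $\sin\theta_k=0$ if $k<k_1$. So Proposition~\ref{mono}(v) yields
\[
S_{n-1}\le\pi\kappa_c+\frac\pi2+\frac{\pi}{4h_n}.
\]
Theorem~\ref{AW} and $v<2\pi$ show that $j\pi<S_{n-1}+4\pi$, whence $j_*<4.5+6/h_n$. Therefore $2h_n<12/(j_*-4.5)<28/j_*$.
\end{proof}

\begin{remark}[Gaps]
By the mean value theorem, there is a point $\xi\in(\xi_j,\xi_{j+1})$ with
\[
\Bigl|(\xi_{j+1}-\xi_j)\frac{\mathrm d\Phi_n}{\mathrm d\xi}(\xi)-\pi\Bigr|\le\frac{56}{\min(j,n-j)},
\]
again for all admissible $\ba$ and $0<q<1$. For fixed parameters and $\xi$ in a compact subset of $(0,\pi)$, Eq.~\eqref{h} gives the much smaller error $h_n=O(q^n)$.
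\end{remark}

\begin{remark}[Sharpness of the orders]
For $\ba=(t,-t,q,-q)$ the weight is $4\sin^2\xi$. So for $N\ge3$, the point $\xi=\pi/N$ is the $j$th zero in degree $n=jN-1$, for every $j$. As $q\to1$ we have $v\to\pi$ and $E_+/\gamma^2\to\frac94\cot^2\xi$, and thus
\[
\frac{L_k}{\sqrt{\Pi_k}}\to\frac{(k+\frac32)\cos\xi}{\sqrt{k(k+3)}},\qquad
\cos\alpha_n\to\frac{3\cot\xi}{2\sqrt{n(n+3)}} .
\]
Letting $N\to\infty$ next, $\alpha_n\to\arccos\frac3{2\pi j}$ and $S_{n-1}\to\int_{3/2}^{\pi j}(1-\frac9{4\tau^2})^{1/2}\mathrm d\tau$. Hence
\[
\Theta_n-j\pi\to\frac\pi4+O(j^{-1}),\qquad
S_{n-1}+\alpha_n-j\pi\to-\frac\pi4-\frac3{8\pi j}+O(j^{-3}).
\]
So the error in Theorem~\ref{AW} is not uniformly $o(1)$ as $j_*\to\infty$. The term $\delta_\infty$ in Eq.~\eqref{Phi2} does not depend on $j$. Comparing $j$ with $2j$ therefore shows that $28/j_*$ cannot be replaced by $o(1/j_*)$ in Eq.~\eqref{fine:eq}.
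\end{remark}

\subsection{Negative $q$}
Let $-1<q<0$, let $\ba$ be real, and write $n=2\nu+\iota$ with $\iota\in\{0,1\}$. With $\ba^2=(a_1^2,\ldots,a_4^2)$, define the continuous increasing function
\[
\Theta_n^-(\xi)=\begin{cases}\Theta_\nu(2\xi;\ba^2;q^4)&\text{if }0\le\xi\le\pi/2,\\
2(\nu+1)\pi-\Theta_\nu(2\pi-2\xi;\ba^2;q^4)&\text{if }\pi/2\le\xi\le\pi.\end{cases}
\]

\begin{theorem}[Zeros for negative $q$]\label{neg}
For $-1<q<0$ and $-1<a_1,\ldots,a_4<1$, one has $|\Theta_n^-(\xi_j)-j\pi|<8\pi$ for $j=1,\ldots,n$.
\end{theorem}

\begin{proof}
For a weight $W$ on $(-1,1)$, let $\mathcal N_W(x)$ count the zeros in $[x,1]$ of its orthogonal polynomial of a given degree. By Markov's theorem, multiplying $W$ by a nondecreasing function moves no zero to the left \cite[Sec.~6.12]{S}. Multiplying by $1\pm x$ changes $\mathcal N_W$ by at most one, since the zeros of the kernel polynomials interlace with the original ones. Hence, for integers $l_\pm\ge0$,
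\begin{equation}\label{markov}
-\frac{l_-}{1-x}\le\frac{\mathrm d}{\mathrm dx}\log\frac{\tilde W}{W}\le\frac{l_+}{1+x}
\quad\Longrightarrow\quad-l_-\le\mathcal N_{\tilde W}-\mathcal N_W\le l_+ .
\end{equation}
For $-1\le a\le1$ consider
\[
R_a(x)=\Bigl|\frac{(a^2z^2;q^4)_\infty}{(az;q)_\infty}\Bigr|^2=\prod_{k\ge0}\bigl(1+2a|q|^kx+a^2q^{2k}\bigr)^{(-1)^k}.
\]
Its logarithmic derivative is an alternating series whose terms decrease in modulus. It therefore lies in $[0,\frac1{1+x}]$ if $a\ge0$, and in $[-\frac1{1-x},0]$ if $a\le0$. The weight $\Delta_0(\xi)=|(z^2;q)_\infty/\prod_r(a_r^2z^2;q^4)_\infty|^2$ is even in $x$, and
\[
\Delta(\xi;\ba;q)=\Delta_0(\xi)\prod_rR_{a_r}(\cos\xi),\qquad
\Delta(2\xi;\ba^2;q^4)=\Delta_0(\xi)R_1(\cos2\xi).
\]
By Eq.~\eqref{markov}, the counting functions of degree $n$ for $\Delta(\xi;\ba;q)$ and $\Delta_0$ differ by at most $4$.

The polynomial of degree $n$ for $\Delta_0$ is $x^\iota$ times a polynomial of degree $\nu$ in $\cos2\xi$, orthogonal with weight $(1+\cos2\xi)^\iota\Delta_0$. Let $\xi<\pi/2$, and let $\mathcal N$ be the number of zeros of $p_\nu(2\cos(\cdot);\ba^2;q^4)$ in $(0,2\xi]$. Eq.~\eqref{markov}, now in the variable $\cos2\xi$, shows that the count for $\Delta_0$ on $(0,\xi]$ differs from $\mathcal N$ by at most $1$. Theorem~\ref{AW} and the monotonicity of $\Theta_\nu$ give $-3<\mathcal N-\Theta_n^-(\xi)/\pi<2$. Altogether,
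\[
-8<j-\Theta_n^-(\xi_j)/\pi<7\qquad\text{if }\xi_j<\pi/2 .
\]
For $\xi_j>\pi/2$, reflection turns this into $-8<\Theta_n^-(\xi_j)/\pi-j-(1-\iota)<7$. For $\xi_j=\pi/2$ we have $\Theta_n^-=(\nu+1)\pi$ and $|j-\nu-\iota|\le4$.
\end{proof}

\begin{remark}[Small degrees and $q=0$]
For small $n$, Eq.~\eqref{old} may be stronger than a bound with a fixed error in the index. It can be sharpened for all admissible $\ba$ and $-1<q<1$, as follows. The Bethe equations of \cite{DE} (cf.\ also \cite[Thm.~1]{DSV}) state that
\[
v(\xi_j)+\frac12\sum_{k\ne j}\int_{\xi_k-\xi_j}^{\xi_k+\xi_j}\frac{(1-q^2)\,\mathrm d\vartheta}{1-2q\cos\vartheta+q^2}=j\pi .
\]
Among intervals of a given length, the integral is extremal when the interval is centered at $0$ or $\pi$. With $v_\pm(\xi)=2\arctan\bigl((\frac{1+|q|}{1-|q|})^{\pm1}\tan\frac\xi2\bigr)$, this gives
\[
v(\xi_j)+(n-1)v_-(\xi_j)\le j\pi\le v(\xi_j)+(n-1)v_+(\xi_j).
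\]
Both outer functions run from $0$ to $(n+1)\pi$ with slopes in $[k_-,k_+]$, so this implies Eq.~\eqref{old} and its mirror image. At $q=0$, where $\theta_k=\xi$ by continuity, it reads $\Theta_n(\xi_j)=j\pi$. The rule is then exact for every $\ba$.
\end{remark}

\section{Estimates for the Wilson and continuous Hahn zeros}\label{sec5}
In this section $\Re A_r>0$ and $\mathsf E_k=k(k+\sigma)$.

\subsection{Wilson polynomials}
These are polynomials in $\eta^2$, orthogonal on $\eta>0$ with weight $|\prod_{r=1}^4\Gamma(A_r+i\eta)/\Gamma(2i\eta)|^2$, where non-real $A_r$ occur in conjugate pairs \cite[Ch.~9.1]{KLS}. Let $\sigma=\sigma_1,\sigma_2,\sigma_3$ be the first three elementary symmetric polynomials in the $A_r$, and put
\begin{equation}\label{W}
\begin{gathered}
v=\sum_r\Arg(A_r+i\eta),\qquad m=\eta^{-2}\prod_r|A_r+i\eta|,\\
\theta_k=\arccos\frac{2\mathsf E_k^2+2\sigma_2\mathsf E_k+\sigma\sigma_3-(2k+\sigma)^2\eta^2}{2\sqrt{\mathsf E_k\prod_{r<r'}(k+A_r+A_{r'})}},\\
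g_k=\sum_r\Arg(k+A_r+i\eta)-\Arg(k+2i\eta).
\end{gathered}
\end{equation}

\subsection{Continuous Hahn polynomials}
These are orthogonal on $\mathbb R$ with weight $|\Gamma(A_1+i\eta)\Gamma(A_2+i\eta)|^2$ \cite[Ch.~9.4]{KLS}. No relation between $A_1$ and $A_2$ is imposed. Let $\sigma=2\Re(A_1+A_2)$, and put
\begin{equation}\label{cH}
\begin{gathered}
v=\pi+\sum_r\Arg(A_r+i\eta),\qquad m=4\prod_r|A_r+i\eta|,\\
\theta_k=\arccos\frac{-(2k+\sigma)^2\eta-2\mathsf E_k\Im(A_1+A_2)-2\sigma\Im(A_1A_2)}{2|k+A_1+\bar A_2|\sqrt{\mathsf E_k(k+2\Re A_1)(k+2\Re A_2)}},\\
g_k=\frac\pi2+\sum_r\Arg(k+A_r+i\eta).
\end{gathered}
\end{equation}

\subsection{Two-sided bounds}
In both cases set $u_n=\mathsf E_n-m\cos^2(v/2)$ and
\[
h_n=\frac{(2n+\sigma)m}{4u_n(u_n+m)\sin\theta_n},
\]
and define $\Theta_n$, $\alpha_n$ and $\Phi_n$ by Eqs.~\eqref{Theta}, \eqref{angles} and~\eqref{Phi}.

\begin{theorem}[Zeros of the Wilson and continuous Hahn polynomials]\label{hyp}
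Let $\eta_1<\cdots<\eta_n$ be the positive zeros of the $n$th Wilson polynomial, or the zeros of the $n$th continuous Hahn polynomial. With the data \eqref{W} or \eqref{cH}, respectively,
\[
|\Theta_n(\eta_j)-j\pi|<2\pi,\qquad
|\Phi_n(\eta_j)-j\pi|\le\min\bigl(2h_n(\eta_j),\,28/j_*\bigr)\qquad(j=1,\ldots,n).
\]
\end{theorem}

\begin{proof}
In the Wilson case take $a_r=q^{A_r}$ and $\xi=\gamma\eta$. In the continuous Hahn case let $\ba$ consist of $iq^{A_1},iq^{A_2}$ and their conjugates, and take $\xi=\frac\pi2+\gamma\eta$. As $\gamma\to0$, the renormalized Askey-Wilson polynomials converge to the polynomials in question \cite[Chs.~14.1, 14.4]{KLS}. So the rescaled zeros converge to the $\eta_j$. All limits and estimates below are locally uniform in $\eta$.

We have $E_k/\gamma^2\to\mathsf E_k$ and $\rho_k/\gamma\to2k+\sigma$, and $v$, $g_k$, $m/\gamma^2$ clearly tend to the stated expressions. The limit of $\theta_k$ in the Wilson case follows from
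\[
L=xE^2+\bigl(2(1+e_4)x-\tfrac12(e_1+e_3)\bigr)E+(1-e_4)\Lambda,
\]
together with $2\Lambda/\gamma^3\to\sigma_3-\sigma\eta^2$ and
\[
4(1+e_4)-e_1-e_3=\sum_r(1-a_r)(1-e_4/a_r)=2\sigma_2\gamma^2+O(\gamma^3).
\]
In the continuous Hahn case it follows from
\[
e_1+e_3=4\gamma\Im(A_1+A_2)+O(\gamma^2),\qquad e_1-e_3=4\gamma^2\Im(A_1A_2)+O(\gamma^3).
\]
At a zero we have $u_n>E_n-E_{n-1}$, so $\alpha_n$ and $h_n$ converge there as well. The theorem thus follows from Theorems~\ref{AW} and~\ref{fine}, once the series in Eq.~\eqref{Phi} is dominated.

Let $\gamma$ be small, $k$ large and $y=q^k$. Put $\beta=\gamma y/(1-y)\le1/k$ and $d=\gamma^2y/(1-y)^2\le1/k^2$. Then $\gamma\beta$, $\beta^2$ and $\gamma^2/E_k$ are at most $d$, and $\rho_k/E_k=\frac{1+y}{1-y}(1+O(\beta))$. For fixed complex $c$,
\[
\Arg(1-yq^c)=\beta\Im c+O(d),\qquad\Arg(1+yq^c)=-\frac{\gamma y\Im c}{1+y}+O(d).
\]
In the Wilson case $E_\pm$ and the $\lambda_l$ are $O(\gamma^2)$. So $L_k>0$, and Proposition~\ref{coef}(i) gives $\sin\theta_k=s\rho_kE_k^{-1}(1+O(d))=s+2\eta\beta+O(d)$. Both $\theta_k-\xi$ and $g_k-\xi$ therefore equal $2\eta\beta+O(d)$.

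In the continuous Hahn case two of the $\lambda_l$ are $O(\gamma^2)$ and the third is $4+O(\gamma)$. So $\sqrt{\Pi_k}=E_k\rho_k(1+O(\beta))$, and
\[
\cos\theta_k=x-2\beta\Bigl(\eta+\frac{\Im(A_1+A_2)}{1+y}\Bigr)+O(d).
\]
Now both $\theta_k-\xi$ and $g_k-\xi$ equal $2\beta\bigl(\eta+\Im(A_1+A_2)/(1+y)\bigr)+O(d)$. In either case $g_k-\theta_k=O(k^{-2})$ uniformly in $\gamma$.
\end{proof}

\begin{remark}[Jacobi polynomials]
Take $a_1=a_2=q^{A/2}$ and $a_3=a_4=-q^{\tilde A/2}$ with $A,\tilde A>0$, and let $q\to1$. Then $v\to\pi$, and Theorem~\ref{AW} shows that the zeros of $P_n^{(A-1,\tilde A-1)}(\cos\xi)$ obey
\[
\Biggl|\sum_{1\le k<n}\arccos\frac{(2k+A+\tilde A)^2\cos\xi_j+A^2-\tilde A^2}{4\sqrt{k(k+A)(k+\tilde A)(k+A+\tilde A)}}-(j-1)\pi\Biggr|<2\pi .
\]
Eq.~\eqref{old} carries no information in this limit.
\end{remark}

\begin{remark}[Numerical illustration]
For the example $n=5$, $\ba=(0.3,-0.2,0.15,0.1)$, $q=0.1$ of \cite{DE,DSV}, the earlier bounds place $\xi_1\approx0.496$ between $0.400$ and $0.675$. Near this zero $2h_5\approx8\cdot10^{-5}$ and $\mathrm d\Phi_5/\mathrm d\xi\approx6$, so Theorem~\ref{fine} encloses it in an interval shorter than $10^{-4}$. Table~\ref{tab} evaluates the uncorrected phase at the Wilson and continuous Hahn zeros tabulated in \cite{DE}.
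\end{remark}

\begin{table}[ht]
\centering
\caption{The phase at the positive zeros, for the Wilson parameters $(1.15,1.1,1,0.9)$ and the continuous Hahn parameters $(1.1,0.9)$.}\label{tab}
\begin{tabular}{llccccc}
\toprule
Wilson, $n=5$&$j$&1&2&3&4&5\\
&$\eta_j$&0.632&1.292&2.090&3.099&4.477\\
&$\Theta_n(\eta_j)/\pi$&1.06&1.97&2.86&3.99&5.01\\
\midrule
cont.\ Hahn, $n=10$&$j$&6&7&8&9&10\\
&$\eta_j$&0.261&0.838&1.554&2.481&3.770\\
&$\Theta_n(\eta_j)/\pi$&5.95&6.91&8.01&9.10&10.12\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
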